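\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Trh}{T_\text{rh}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\cms}{~\text{cm}^3/\text{s}}
\newcommand{\GeV}{~\text{GeV}}
\newcommand{\tri}{\int_\triangle}

\title{Kination, Rescattering and the Inert Doublet Desert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kination allows inert doublet dark matter to reach the observed abundance between 120 and 550~GeV, but gamma-ray data have been found to exclude masses below 225~GeV. In this work, we show that this limit can be lowered, and even removed, by destructive interference with the amplitude in which the two dark matter particles scatter before they annihilate. In the unextended model, the inert self-coupling reduces the present-day cross section by up to a third, which we estimate moves the limit to about 200~GeV. We then add one real singlet, coupled to the neutral inert scalars at dimension five and tuned to lie just below their pair threshold. A single condition on its mass nearly cancels every polarization of $W^+W^-$ and $ZZ$. At leading order, less than $0.7\%$ of the cross section survives for any mass between 120 and 550~GeV, and $\sigma v<4\times10^{-27}\cms$. The dark matter remains a pure doublet, and with kination it has the observed abundance over the whole range.
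\end{abstract}

\section{Introduction}
The Inert Doublet Model (IDM) obtains a dark matter (DM) candidate by adding a single scalar doublet to the standard model (SM)~\cite{Deshpande,Ma,Barbieri}. Its gauge interactions make it predictive, and also create its best-known difficulty. From about 120~GeV up to 500--550~GeV, a range often called the desert, standard freeze-out leaves too little DM~\cite{LH06,LH10,Goudelis}.

A faster expansion at freeze-out raises the relic density~\cite{Salati,DEramo}. Barman, Ghosh, Queiroz and Saha used this to recover part of the desert~\cite{Barman}. B\'elanger, Bernal, Goudelis and Pukhov found that, with current data, kination opens the window from 225 to 550~GeV~\cite{BBGP}. The later study~\cite{BBGPR} concerns heavier DM. The lower edge of the window is set by Fermi-LAT observations of dwarf galaxies. Since it constrains annihilation \emph{today}, no change of the early expansion history can move it.

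In this work, we go below that edge without changing the gauge couplings of the DM particle. A repulsive interaction between two DM particles produces a scattered wave whose annihilation interferes destructively with that of the incoming wave. We compute this effect analytically for massive gauge bosons and arbitrary inert masses. The loop amplitude turns out to be almost proportional to the tree amplitude in all final states, so that one parameter can cancel them together. We use this in two ways: $i)$ in the IDM itself, the self-coupling $\lambda_2$ lowers the edge to about 200~GeV; $ii)$ with one additional real scalar, the whole desert becomes viable.

Some ingredients are known. The one-loop sensitivity of the relic density to $\lambda_2$ was found numerically, and attributed to rescattering, in Refs.~\cite{Banerjee1,Banerjee2}. For massless vectors, our loop is the scalar contribution to Higgs decay into photons~\cite{Shifman}. A zero beside a resonance is Fano's effect~\cite{Fano}, which has been proposed as a way to reduce losses in ultracold collisions~\cite{Hutson}. A tree-level cancellation through Higgs exchange was studied in Ref.~\cite{LH10}, but it requires a coupling that direct detection now excludes. To our knowledge, the simultaneous cancellation by rescattering and its consequences for the desert are new.

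Section~\ref{sec:idm} sets up the model and explains where the 225~GeV limit comes from. Section~\ref{sec:today} treats annihilation today, Section~\ref{sec:DM} the relic density, and Section~\ref{sec:conclu} concludes. The loop is derived and bounded in the appendices. All calculations are analytic, and we indicate which statements are estimates.

\section{The Inert Doublet Model} \label{sec:idm}
We denote the SM doublet by $H$ and the $\mathbb{Z}_2$-odd doublet by $\Phi=\big(H^+,(H^0+iA^0)/\sqrt2\big)^T$. In the conventions of Ref.~\cite{BBGP},
\begin{equation}
V_0=\mu_1^2|H|^2+\mu_2^2|\Phi|^2+\lambda_1|H|^4+\lambda_2|\Phi|^4+\lambda_3|H|^2|\Phi|^2+\lambda_4|H^\dagger\Phi|^2+\frac{\lambda_5}{2}\big[(H^\dagger\Phi)^2+\text{H.c.}\big].
\end{equation}
The DM particle is $H^0$, with mass $m$. We label the four real components of $\Phi$ by $j$ and define
\begin{equation}
d_j\equiv\frac{m_j^2}{m^2}-1\,,\qquad r_V\equiv\frac{m_V^2}{m^2}\,,\qquad g_V\equiv\frac{2m_V^2}{v^2}\,,\qquad V=W,Z\,,
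\end{equation}
with $v=246$~GeV, $m_W=80.37$~GeV and $m_Z=91.19$~GeV.

Direct detection~\cite{LZ} forces $\lambda_L\equiv(\lambda_3+\lambda_4+\lambda_5)/2$ to be small. Beyond tree level we define $\lambda_L$ by the $hH^0H^0$ vertex at zero momentum transfer, which is the one that enters nuclear scattering. Our benchmark is
\begin{equation}\label{eq:bench}
\lambda_L=0\,,\qquad m_{H^\pm}-m=1\GeV\,,\qquad m_{A^0}-m=10~\text{MeV}\,.
\end{equation}
The first two choices are taken from Ref.~\cite{BBGP}, where they satisfy the limits from direct detection and long-lived particle searches.\footnote{Gauge loops also contribute to nuclear scattering~\cite{Klasen,Abe}. They can be offset by a $\lambda_L$ of order $10^{-3}$, which changes the amplitudes below at the percent level.} The third simplifies the formulas and still closes $Z$-mediated inelastic scattering.

Consider $H^0H^0\to V(k_1,\epsilon_1)\,V(k_2,\epsilon_2)$ with both DM particles at rest, each with momentum $p$. The contact vertex and the exchange of the partner $k$, which is $H^\pm$ for $W$ and $A^0$ for $Z$, give
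\begin{equation}
\mathcal M=g_V\left[\epsilon_1\cdot\epsilon_2-\frac{4\,(p\cdot\epsilon_1)(p\cdot\epsilon_2)}{m^2\,(2-r_V+d_k)}\right].
\end{equation}
There are two transverse final states, for which we write $\mathcal M=g_V\,a_T^V\,\epsilon_1\cdot\epsilon_2$, and one longitudinal state, for which we write $\mathcal M=g_V\,a_L^V$. Then
\begin{equation}\label{eq:sv}
\sigma v=\frac{1}{32\pi m^2}\sum_V\eta_V\,g_V^2\sqrt{1-r_V}\,\Big(2\,|a_T^V|^2+|a_L^V|^2\Big)\,,\qquad \eta_W=1\,,\quad\eta_Z=\tfrac12\,.
\end{equation}
At tree level,
\begin{equation}\label{eq:tree}
a_T^V=1\,,\qquad a_L^V=\ell_V\equiv\frac{2-r_V}{r_V}-\frac{4\,(1-r_V)}{r_V\,(2-r_V+d_k)}\,.
\end{equation}
We call the resulting cross section $\sigma_0$. It decreases with $m$, and
\begin{equation}\label{eq:sigma0}
\sigma_0(120\GeV)\simeq1.0\times10^{-24}\cms\,,\qquad\sigma_0(225\GeV)\simeq3.6\times10^{-25}\cms\,.
\end{equation}
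The second number is therefore the Fermi-LAT limit of Ref.~\cite{BBGP} at 225~GeV. The transverse states dominate and do not depend on the mass splittings, so no choice of spectrum helps at tree level.

\section{Dark matter annihilation today} \label{sec:today}
Suppose that the DM pair can first scatter, $H^0H^0\to jj$, with an amplitude $-\tau_j$ that depends only on the total energy. A positive $\tau_{H^0}$ corresponds to repulsion. As shown in Appendix~\ref{app:loop}, Eq.~\eqref{eq:tree} is replaced by
\begin{equation}\label{eq:master}
\begin{aligned}
a_T^V&=1-\sum_j\frac{\tau_j}{32\pi^2}\Big[q_j^V\,F_T+K_j\Big]\,,\\
a_L^V&=\ell_V-\sum_j\frac{\tau_j}{32\pi^2}\Big[q_j^V\,F_L+\frac{2-r_V}{r_V}\,K_j\Big]\,.
\end{aligned}
\end{equation}
Here $q_j^V=1$, except that $q_j^Z=\cos^22\theta_W\simeq0.307$ for the two charged components. The form factors $F_{T,L}$ are finite and depend on $r_V$ and on the masses in the loop. The term $K_j$ comes from Higgs exchange and vanishes for $d_j=0$.

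For small splittings,
\begin{equation}\label{eq:FT}
F_T=F(r_V)-\pi\sqrt{d_j}+\mathcal O(d)\,,\qquad
F(r)=\frac{\pi^2}{4}-1-\Big(\frac32-\frac{\pi^2}{8}\Big)r-\Big(\frac{19}{12}-\frac{5\pi^2}{32}\Big)r^2-\dots
\end{equation}
Numerically, $F=1.467-0.266\,r-0.041\,r^2$, with a remainder smaller than $0.03\,r^3$. Thus $F_T$ is positive and nearly the same for $W$ and $Z$. Moreover, for a degenerate doublet, $|F_L-\ell_VF_T|<0.05$ for all $r_V<1$ (Appendix~\ref{app:bounds}). Rescattering of the neutral scalars therefore multiplies all the amplitudes by almost the same factor.

\subsection{The inert self-coupling}
In the unextended IDM, $\tau_{H^0}=6\lambda_2$ and $\tau_j=2\lambda_2$ for the other three components. Equation~\eqref{eq:master} is then the complete one-loop correction of order $\lambda_2$. The other diagrams with this vertex either renormalize masses or are proportional to $k_i\cdot\epsilon_i=0$.

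Take the spectrum of Eq.~\eqref{eq:bench} with $m\simeq200$~GeV. The neutral loops have $F_T\simeq1.42$ for $W$ and $1.41$ for $Z$, and the charged loops are smaller by $\pi\sqrt{d_{H^\pm}}\simeq0.31$. Hence
\begin{equation}
\begin{aligned}
a_T^W&\simeq1-\frac{\lambda_2}{16\pi^2}\,(4\times1.42+2\times1.11)\simeq1-0.050\,\lambda_2\,,\\
a_T^Z&\simeq1-\frac{\lambda_2}{16\pi^2}\,(4\times1.41+0.61\times1.10)\simeq1-0.040\,\lambda_2\,.
\end{aligned}
\end{equation}
The longitudinal states contribute about $1\%$ and can be neglected. Vacuum stability requires $\lambda_2>0$, so the effect is always a suppression. Its size, $9\%$ of the cross section per unit of $\lambda_2$, is close to the $10\%$ found numerically for a lighter spectrum in Ref.~\cite{Banerjee2}.

The ratio $R\equiv\sigma v/\sigma_0$ is $0.83$ for $\lambda_2=2$ and $0.67$ for $\lambda_2=4$. The latter coupling is close to the unitarity bound $\lambda_2\le4\pi/3$~\cite{Arhrib}, and there we expect higher orders to change $1-R$ by a fraction of order $6\lambda_2F/(16\pi^2)\simeq20\%$.

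To estimate the new edge, let the Fermi-LAT limit scale locally as $m^\gamma$. Dwarf limits have $\gamma\simeq1$ in this range, while $\gamma=2$, the scaling of the number of DM pairs, is conservative. Since $\sigma_0\propto m^{-1.8}$ near 200~GeV,
\begin{equation}\label{eq:edge}
m_\text{min}\simeq225\GeV\times R^{1/(1.8+\gamma)}\simeq
\begin{cases}
210\text{--}214\GeV&\text{for }\lambda_2=2\,,\\
195\text{--}202\GeV&\text{for }\lambda_2=4\,,
\end{cases}
\end{equation}
for $1\le\gamma\le2$. Gauge loops, which do not depend on $\lambda_2$, are omitted here as in Ref.~\cite{BBGP}. The self-coupling thus recovers about a quarter of the excluded interval. Reaching 120~GeV requires stronger scattering than a perturbative quartic coupling can provide.

\subsection{A singlet below threshold}
A nearby pole gives strong scattering at weak coupling. We add a real $\mathbb{Z}_2$-even singlet $S$ that makes $\lambda_4$ field dependent:
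\begin{equation}\label{eq:VS}
V=V_0+\frac12m_S^2S^2+\left(\frac{S}{\Lambda}+\frac{S^2}{\Lambda^2}\right)|H^\dagger\Phi|^2\,.
\end{equation}
Parity forbids any mixing of $S$ with $H^0$, which stays a pure doublet. We set the renormalized coefficient of $S|H|^2$ to zero, so that $S$ does not mix with $h$ either. The $S^2/\Lambda^2$ term only serves to keep the inert vacuum the global minimum (Appendix~\ref{app:singlet}). We take $\lambda_2=0.15$, whose effect on the amplitudes is below $1\%$ and is dropped.

The new cubic interaction is
\begin{equation}
V\supset\frac\kappa2\,S\,\big[(H^0)^2+(A^0)^2\big]\,,\qquad\kappa=\frac{v^2}{2\Lambda}\,.
\end{equation}
It is important that there is no $SH^+H^-$ vertex.\footnote{With $S|\Phi|^2$ instead, charged loops would supply about half of the $W^+W^-$ cancellation. They would also give $\sigma v_{\gamma\gamma}\simeq\pi\alpha^2/(2m^2)$, or $4\times10^{-26}\cms$ at 150~GeV, far above the limits on gamma-ray lines.}

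The annihilation amplitude is the sum of the diagrams that are irreducible in $S$ and of the product of three factors: the $H^0H^0S$ vertex, the full $S$ propagator, and the $SVV$ vertex. Write the propagator at threshold as $i/D$, with $D\simeq4m^2-m_S^2$. We keep $D$ exact and evaluate everything else at its leading order, which for the $SVV$ vertex is one loop. The result is Eq.~\eqref{eq:master} with $\tau_{H^0}=\tau_{A^0}=\kappa^2/D$ and no charged terms. For $d_{A^0}\to0$ it reads
\begin{equation}\label{eq:aS}
a_T^V=1-\xi\,F_T^V\,,\qquad a_L^V=\ell_V-\xi\,F_L^V\,,\qquad\xi\equiv\frac{\kappa^2}{16\pi^2D}\,.
\end{equation}
The parameter $\xi$ can be of order one without spoiling perturbation theory, because the small denominator occurs only once. No other two-body final state appears at this order.

We now fix the singlet mass by
\begin{equation}\label{eq:tune}
\xi\,F_T^W=1\,,\qquad\text{that is,}\qquad2m-m_S\simeq B\equiv\frac{D}{4m}=\frac{\kappa^2F_T^W}{64\pi^2m}\,.
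\end{equation}
For $\Lambda=500$~GeV one has $\kappa\simeq60$~GeV, and $B\simeq65$~MeV at $m=120$~GeV. Equation~\eqref{eq:tune} removes the transverse $W$ pairs by construction. In Appendix~\ref{app:bounds} we show that it also controls the other three amplitudes: for all $120\GeV\le m\le550\GeV$,
\begin{equation}\label{eq:abounds}
a_T^W=0\,,\qquad|a_L^W|\le0.11\,,\qquad|a_T^Z|\le0.046\,,\qquad|a_L^Z|\le0.056\,,
\end{equation}
and $|a_L^W|\le0.07$ if $m\le225$~GeV. By Eq.~\eqref{eq:sv}, $R\le\max_V\big(|a_T^V|^2+|a_L^V|^2/2\big)$. This is below $0.004$ up to 225~GeV and below $0.007$ up to 550~GeV. Together with Eq.~\eqref{eq:sigma0}, we obtain our main result:
\begin{equation}\label{eq:main}
\boxed{\;R<0.007\quad\text{and}\quad\sigma v<4\times10^{-27}\cms\quad\text{for}\quad120\GeV\le m\le550\GeV\,.\;}
\end{equation}
Even if scaled down as $m^2$, the limit used in Ref.~\cite{BBGP} is $1.0\times10^{-25}\cms$ at 120~GeV. Equation~\eqref{eq:main} is also well below the stronger recent dwarf limits, which for hadronic final states reach the canonical thermal cross section only up to 100--150~GeV~\cite{Kim}.

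We add four remarks.
\begin{itemize}
\item \emph{Tuning.} If $\xi F_T^W=\zeta$, the amplitudes are $1-\zeta$ times the tree-level ones plus $\zeta$ times those of Eq.~\eqref{eq:abounds}. For $m\le225$~GeV the triangle inequality gives $\sqrt R\le|1-\zeta|+0.064\,\zeta$. Thus $0.75\le\zeta\le1.2$ ensures $R<0.1$, which is enough for the limit of Ref.~\cite{BBGP}. This fixes $m_S$ to about one part in $10^4$. In addition, the coefficient of $S|H|^2$ must be well below the loop-induced vertex, $g_W\kappa F/(16\pi^2)\simeq0.1$~GeV. No symmetry enforces either condition.

\item \emph{Higher orders.} Corrections to the amplitudes are of relative order $\kappa^2/(16\pi^2m_W^2)$ and $\alpha_2m/m_W$. The larger of these is $5$--$10\%$ for $m\le225$~GeV. A correction common to all channels merely shifts the tuned value of $D$. A channel-dependent one would raise the residual in Eq.~\eqref{eq:main}, but would have to reach $25\%$ to give $R=0.1$.

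\item \emph{Velocity.} Let the pair have kinetic energy $E=m\beta^2\ll m$. Continuing $\sqrt{d_j}\to-i\beta$ in Eq.~\eqref{eq:FT} gives $F_T\to F_T+i\pi\beta$. The same cut in the self-energy of $S$ gives $D\to D+4mE+i\pi\beta\kappa^2/(16\pi^2)$. Therefore
\begin{equation}\label{eq:E}
a_T^W(E)\simeq\frac{E}{E+B\,(1+i\pi\beta/F_T^W)}\,.
\end{equation}
In galaxies $E\lesssim10^{-6}\,m\ll B$ and the cancellation holds. At freeze-out $E\gg B$ and the usual gauge cross section is recovered.

\item \emph{Other constraints.} The singlet has no linear coupling to SM fields alone, so it leaves tree-level nuclear scattering and the production of inert pairs unchanged. Like Ref.~\cite{BBGP}, we do not impose limits on the loop-induced gamma-ray lines of the IDM~\cite{GarciaCely}. The singlet adds no one-loop contribution to them. A large $\lambda_2$ does, so line searches may test the second case in Eq.~\eqref{eq:edge}.
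\end{itemize}

\section{The dark matter relic density} \label{sec:DM}
It remains to check that these parameters can give the observed abundance. Let $s$ be the SM entropy density and $Y$ the total yield of inert scalars. As usual~\cite{Griest},
\begin{equation}\label{eq:BE}
\frac{dY}{dt}=-\sv\,s\,\big(Y^2-Y_\text{eq}^2\big)\,,
\end{equation}
where $\sv$ includes coannihilations. The value $\Omega h^2=0.12$ corresponds to $mY_\infty\simeq4.4\times10^{-10}$~GeV, so that $1/Y_\infty>2.7\times10^{11}$ for $m\ge120$~GeV.

\subsection{Radiation domination}
Neglecting the splittings and the gauge boson masses, the $s$-wave cross section averaged over the doublet is~\cite{Hambye}
\begin{equation}\label{eq:sym}
\sv\simeq\frac{3g^4+g'^4+6g^2g'^2}{512\pi m^2}\simeq1.3\times10^{-25}\cms\times\left(\frac{225\GeV}{m}\right)^2.
\end{equation}
The initial states $H^0H^0$ and $A^0A^0$ contribute $\sigma_0/16$ each, or $38\%$ together. They are the only ones on which the singlet pole acts, so even removing them entirely would leave $62\%$ of Eq.~\eqref{eq:sym}. Likewise, $\lambda_2\le4$ reduces an amplitude of definite isospin by at most about $22\%$, which leaves $60\%$.

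For $m\le225$~GeV, $\sv$ therefore remains well above the thermal value $2.2\times10^{-26}\cms$~\cite{Steigman}, and the DM is underabundant. For larger masses, $B$ is below a percent of the freeze-out temperature. The singlet then hardly affects standard freeze-out, and the DM is underabundant up to about 550~GeV, as in Ref.~\cite{BBGP}. Rescattering alone does not fill the desert.

\subsection{Kination and beyond}
We now add a fluid with $\rho_\phi\propto a^{-3(1+w)}$ and $w\ge1$, where $a$ is the scale factor. Its energy density equals that of the radiation, $\rho_R$, at $T=\Trh$. As in Ref.~\cite{BBGP}, the SM entropy is conserved and the inert scalars start in equilibrium. We show that $\Trh=10$~MeV gives too much DM.

Since $Y_\text{eq}$ decreases with time, Eq.~\eqref{eq:BE} keeps $Y\ge Y_\text{eq}$. It also gives $d(1/Y)/dt\le\sv\,s$. If $\sv\le\bar\sigma$ below the temperature $T_1=m/15$, then
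\begin{equation}\label{eq:Ybound}
\frac1{Y_\infty}\le\frac1{Y_\text{eq}(T_1)}+\bar\sigma\int_{t_1}^\infty s\,dt\,,\qquad\frac1{Y_\text{eq}(T_1)}<10^8\,.
\end{equation}
Define $H_\text{rh}^2\equiv\rho_R(\Trh)/(3M_P^2)$, with $M_P=2.4\times10^{18}$~GeV. Before equality, the fluid alone gives a Hubble rate of at least $H_\text{rh}\,(a_\text{rh}/a)^3$. Afterwards, the radiation alone gives at least $H_\text{rh}\,(a_\text{rh}/a)^2$, because $\rho_Ra^4$ does not decrease. With $s\propto a^{-3}$,
\begin{equation}\label{eq:int}
\int_{t_1}^\infty s\,dt\le\frac{s(\Trh)}{H_\text{rh}}\left[1+\frac13\ln\frac{s(T_1)}{s(\Trh)}\right].
\end{equation}
At $\Trh=10$~MeV there are $10.75$ relativistic degrees of freedom, and the prefactor is $1.04\times10^{17}\GeV^2$. The bracket is below 10 for $m\le550$~GeV. Hence $1/Y_\infty<2.7\times10^{11}$, and the DM is overabundant, provided that
\begin{equation}\label{eq:sbar}
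\bar\sigma\le2.5\times10^{-7}\GeV^{-2}\simeq2.9\times10^{-24}\cms\,.
\end{equation}

The model meets this condition with room to spare. The largest $s$-wave cross section of any inert pair is $(3g^4+g'^4+2g^2g'^2)/(128\pi m^2)\le1.2\times10^{-7}\GeV^{-2}$ before phase-space suppression. At the highest temperatures, where $p$-waves matter, the average over the doublet is three times smaller. Rescattering only lowers these values, as Eq.~\eqref{eq:E} shows for the singlet. Finally, we estimate in Appendix~\ref{app:singlet} that the formation and decay of real singlets adds at most about $5\times10^{-8}\GeV^{-2}$.

The abundance depends continuously on $\Trh$. It is too large at 10~MeV and too small for $\Trh\to\infty$, so it takes the observed value at some $\Trh>10$~MeV. This is above the nucleosynthesis bound of 4~MeV adopted in Ref.~\cite{BBGP}.

The required temperature can be estimated from the usual kination result~\cite{DEramo}, $1/Y_\infty\simeq\sv\,[s(\Trh)/H_\text{rh}]\ln(2T_\text{fo}/\Trh)$. Taking $\sv\sim\sigma_0/2$ and $T_\text{fo}\sim m/20$ gives $\Trh\sim0.1$~GeV at $m=120$~GeV and $\Trh\sim0.4$~GeV at 225~GeV. The new region therefore needs no more extreme a cosmology than the known one.

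\section{Conclusions} \label{sec:conclu}
The part of the inert doublet desert that kination had left closed was excluded by the tree-level annihilation rate today. We have shown that this rate is reduced when the DM particles scatter before annihilating, and that the reduction is nearly the same in every $W^+W^-$ and $ZZ$ polarization.

In the unextended IDM, the self-coupling suppresses the rate by up to a third. We estimate that this moves the edge of the kination window from 225~GeV to about 200~GeV, so it does not open the whole desert. With one real singlet just below the pair threshold, the leading-order rate falls by more than two orders of magnitude for every mass between 120 and 550~GeV, and kination supplies the observed abundance. The cost is a non-renormalizable coupling and two tunings, of the singlet mass and of its mixing with the Higgs boson.

A precise value of $\Trh$ requires a numerical solution of the Boltzmann equations, and a precise residual signal requires the electroweak corrections to Eq.~\eqref{eq:aS}. Since the gauge couplings are unchanged, searches for compressed doublets at colliders and for loop-induced nuclear scattering remain direct tests of the new region.

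\appendix

\section{The rescattering loop} \label{app:loop}
We work in unitary gauge and drop the label on $r_V$. Two real scalars $j$ annihilate into $VV$ through the contact vertex or by exchanging a partner $k$. For $W^+W^-$, $k=H^\pm$ if $j$ is neutral, and one averages over $k=H^0,A^0$ if $j$ is charged. For $ZZ$, $H^0$ and $A^0$ are each other's partners, and $k=H^\pm$ if $j$ is charged. Including the symmetry factor $1/2$,
\begin{equation}
i\mathcal M_j=g_V\,q_j^V\,\frac{\tau_j}{2}\int\frac{d^nl}{(2\pi)^n}\,
\frac{4\,(l\cdot\epsilon_1)(l\cdot\epsilon_2)/(l^2-m_k^2)-\epsilon_1\cdot\epsilon_2}{\big[(l+k_1)^2-m_j^2\big]\big[(l-k_2)^2-m_j^2\big]}\,.
\end{equation}
Give the two $j$ propagators Feynman parameters $x$ and $y$, put $u=x+y$, and write $\tri$ for the integral over $x,y\ge0$, $u\le1$. At threshold, the denominator of the triangle, in units of $m^2$, is
\begin{equation}
\Delta=1-4xy-r\,u(1-u)+u\,d_j+(1-u)\,d_k\,.
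\end{equation}
That of the bubble is $\Delta|_{u=1}$. After the shift $l\to l-xk_1+yk_2$ the two ultraviolet poles cancel, leaving
\begin{gather}
\mathcal M_j=g_V\,q_j^V\,\frac{\tau_j}{32\pi^2}\left[-F_T\,\epsilon_1\cdot\epsilon_2+\frac{4J}{m^2}\,(k_2\cdot\epsilon_1)(k_1\cdot\epsilon_2)\right],\\
F_T=2\tri\ln\Delta-\int_0^1dx\,\ln\Delta\big|_{u=1}\,,\qquad J=\tri\frac{xy}{\Delta}\,.\label{eq:FTlog}
\end{gather}
For transverse bosons the second structure vanishes. For longitudinal ones, $\epsilon_1\cdot\epsilon_2=(2-r)/r$ and $(k_2\cdot\epsilon_1)(k_1\cdot\epsilon_2)=4m^2(1-r)/r$, so that
\begin{equation}\label{eq:FL}
F_L=\frac{2-r}{r}\,F_T-\frac{16\,(1-r)}{r}\,J\,.
\end{equation}

The pair $jj$ can also turn into a virtual Higgs boson. For $\lambda_L=0$ the $hjj$ coupling is $2m^2d_j/v$. Subtracting the bubble at zero momentum, as our definition of $\lambda_L$ requires, gives
\begin{equation}
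K_j=-\frac{2m^2d_j}{4m^2-m_h^2}\int_0^1dx\,\ln\left[1-\frac{4x(1-x)}{1+d_j}\right].
\end{equation}
This completes Eq.~\eqref{eq:master}.

Applying the divergence theorem to the vector field $(x,y)\ln\Delta$ turns Eq.~\eqref{eq:FTlog} into
\begin{equation}\label{eq:FTrat}
F_T=\tri\frac{8xy+r\,u(1-2u)+u\,(d_k-d_j)}{\Delta}\,.
\end{equation}
For $r=0$ and $d_k=d_j$ this says $F_T=8J$, which is the Ward identity. Now insert Eq.~\eqref{eq:FTrat} into Eq.~\eqref{eq:FL}, take $\ell$ from Eq.~\eqref{eq:tree}, and use $4xy=u^2-z$ with $z\equiv(x-y)^2$. The departure of the loop from the tree-level polarization pattern is
\begin{equation}\label{eq:G}
G\equiv F_L-\ell\,F_T=\frac{4\,(1-r)}{2-r+d_k}\tri\frac1\Delta\left\{u(1-u)-z+\frac{d_k}{r}\big[u(1-u)+z\big]-\frac{d_j}{r}\,u\right\}.
\end{equation}

\section{Bounds on the form factors} \label{app:bounds}
\paragraph{Basic integrals.}
Define $\Delta_0\equiv1-4xy=1-u^2+z$ and $\omega\equiv u(1-u)/\Delta_0$. Then $0\le\omega\le u/(1+u)\le1/2$. Put $z=u^2t^2$ and $u=\sin\theta$. The measure becomes $u\,du\,dt$ on the unit square, and
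\begin{equation}
\int_0^1\frac{dt}{\Delta_0}=\frac{\theta}{u\cos\theta}\,,\qquad\int_0^1\frac{dt}{\Delta_0^2}=\frac1{2\cos^2\theta}+\frac{\theta}{2u\cos^3\theta}\,.
\end{equation}
In particular, $\tri f(u)/\Delta_0=\int_0^{\pi/2}\theta\,f(\sin\theta)\,d\theta$. Using also $\int_0^{\pi/2}\theta\,d\theta/(1+\sin\theta)=\ln2$, we find
\begin{equation}\label{eq:ints}
\begin{gathered}
\tri\frac1{\Delta_0}=\frac{\pi^2}8\,,\qquad\tri\frac u{\Delta_0}=1\,,\qquad\tri\omega^2=\frac{19}{12}-\frac{5\pi^2}{32}\simeq0.0412\,,\\
\tri\omega=\tri\frac z{\Delta_0}=I\equiv\frac34-\frac{\pi^2}{16}\simeq0.1331\,.
\end{gathered}
\end{equation}
Since $z/\Delta_0^2\le1/[4(1-u^2)]$, we also have
\begin{equation}
\tri\frac{\omega z}{\Delta_0}\le\int_0^1\frac{u^2\,du}{4(1+u)}=b\equiv\frac{2\ln2-1}{8}\simeq0.0483\,.
\end{equation}
Note that $\tri\omega^2<b$ as well.

\paragraph{The transverse form factor.}
For a degenerate doublet, Eq.~\eqref{eq:FTrat} gives $F(0)=2\tri(1/\Delta_0-1)=\pi^2/4-1$, and Eq.~\eqref{eq:FTlog} gives $F(r)=F(0)+2\tri\ln(1-r\omega)$. Expanding the logarithm yields the series in Eq.~\eqref{eq:FT}. Because $\omega\le1/2$, the remainder is at most $\frac23r^3\tri\omega^2<0.03\,r^3$.

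Splittings change the first term of Eq.~\eqref{eq:FTlog} by $\mathcal O(d)$, since $1/\Delta_0$ is integrable. The second term is
\begin{equation}
-\int_0^1dt\,\ln(t^2+d_j)=2-\pi\sqrt{d_j}+\mathcal O(d_j)\,.
\end{equation}
This establishes Eq.~\eqref{eq:FT}.

\paragraph{The longitudinal form factor.}
Take $d_j=0$ and $d_k=d\ge0$. Then $\Delta=\Delta_0(1-r\omega)+(1-u)\,d$, and $1-u\le\Delta_0$ implies
\begin{equation}
-d\le\frac{\Delta_0}{\Delta}-1\le\frac{r\omega}{1-r/2}\,,\qquad\frac{\Delta_0}{\Delta}\le\frac1{1-r/2}\,.
\end{equation}
By Eq.~\eqref{eq:ints}, $\omega-z/\Delta_0$ integrates to zero. Therefore
\begin{align}
\left|\tri\frac{u(1-u)-z}{\Delta}\right|&=\left|\tri\Big(\omega-\frac z{\Delta_0}\Big)\Big(\frac{\Delta_0}\Delta-1\Big)\right|\le\frac{b\,r}{1-r/2}+I\,d\,,\\
0\le\tri\frac{u(1-u)+z}{\Delta}&\le\frac{2I}{1-r/2}\,.
\end{align}
We insert these bounds in Eq.~\eqref{eq:G} and use $8r(1-r)\le(2-r)^2$ and $4(1-r)\le(2-r)^2$. For every $0<r<1$,
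\begin{equation}\label{eq:Gbound}
|G|\le b+2I\,d+4I\,\frac dr\,.
\end{equation}

\paragraph{The residual amplitudes.}
In Eq.~\eqref{eq:aS}, $d_j=0$, while $d_k=d\equiv d_{H^\pm}$ for $W$ and $d_k=0$ for $Z$. For $120\GeV\le m\le550\GeV$ and $m_{H^\pm}-m=1$~GeV,
\begin{equation}
r_W\le0.449\,,\quad r_Z\le0.578\,,\quad r_Z-r_W\le0.129\,,\quad d\le0.0168\,,\quad d/r_W\le0.171\,.
\end{equation}
Also $\ell_Z=r_Z/(2-r_Z)\le0.41$, and $d/r_W\le0.070$ if $m\le225$~GeV.

By Eq.~\eqref{eq:FTlog}, $F_T$ grows with $d_k$ and decreases with $r$. Hence $F_T^W\ge F(0.449)>1.33$, and
\begin{equation}
0\le F_T^W-F_T^Z=2\tri\ln\frac{\Delta_W}{\Delta_Z}\le2\tri\frac{\Delta_W-\Delta_Z}{\Delta_Z}\le\frac{2I\,(r_Z-r_W)+(\pi^2/4-2)\,d}{1-r_Z/2}<0.060\,.
\end{equation}
Equation~\eqref{eq:Gbound} gives $|G^Z|\le b$ and $|G^W|<0.144$, which improves to $|G^W|<0.091$ for $m\le225$~GeV. When $\xi=1/F_T^W$,
\begin{equation}
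a_L^W=-\frac{G^W}{F_T^W}\,,\qquad a_T^Z=\frac{F_T^W-F_T^Z}{F_T^W}\,,\qquad a_L^Z=\ell_Z\,a_T^Z-\frac{G^Z}{F_T^W}\,,
\end{equation}
and Eq.~\eqref{eq:abounds} follows.

Restoring $m_{A^0}-m=10$~MeV lowers $F_T^W$ and $F_T^Z$, averaged over $H^0$ and $A^0$, by the same amount $\pi\sqrt{d_{A^0}}/2\le0.021$. This is absorbed in the tuned value of $\xi$. The other changes are of order $d_{A^0}/r_V<2\times10^{-3}$, well below the neglected electroweak corrections.

\section{The singlet in the vacuum and in the thermal bath} \label{app:singlet}
For the spectrum of Eq.~\eqref{eq:bench}, $\mu_2^2=m^2$, $\lambda_5<0$ and $\lambda_3=-\lambda_4-\lambda_5>0$. The last three terms of $V_0$ then add up to at least $\lambda_3\big(|H|^2|\Phi|^2-|H^\dagger\Phi|^2\big)\ge0$. The bracket in Eq.~\eqref{eq:VS} is at least $-1/4$. With $X\equiv|H|^2-v^2/2$, the potential measured from the inert vacuum obeys
\begin{equation}
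V\ge\lambda_1X^2-\frac14X|\Phi|^2+\lambda_2|\Phi|^4+\Big(m^2-\frac{v^2}8\Big)|\Phi|^2+\frac12m_S^2S^2\,.
\end{equation}
This is non-negative if $m>87$~GeV and $64\lambda_1\lambda_2\ge1$. As $\lambda_1\simeq0.129$, the choice $\lambda_2=0.15$ makes the inert vacuum the global minimum at tree level.

We finally estimate the effect of real singlets on Eq.~\eqref{eq:BE}. Because $m_S<2m$, two inert scalars cannot form $S$ without giving energy to the bath. Once formed, $S$ can decay into gauge bosons. At the tuned point its decay amplitudes are approximately $D/\kappa$ times the tree-level annihilation amplitudes, so
\begin{equation}
\Gamma_S\simeq\frac{D^2}{\kappa^2}\,m\,\sigma_0=\frac{F_T^W}{4\pi^2}\,B\,m^2\sigma_0\,.
\end{equation}
In particular $m_S\Gamma_S/D\simeq3\times10^{-5}$, which justifies treating $D$ as real.

The depletion is largest when $S$ is in chemical equilibrium with inert pairs. With at least two inert states populated, its contribution to $\sv$ is then
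\begin{equation}
2\,\Gamma_S\,\frac{n_S^\text{eq}}{n_\text{eq}^2}\lesssim\frac{\Gamma_S}2\left(\frac{4\pi}{mT}\right)^{3/2}e^{B/T}=\sigma_0\,\frac{F_T^W}{\sqrt\pi}\,\frac BT\sqrt{\frac mT}\;e^{B/T}\,.
\end{equation}
For $\Lambda=500$~GeV and $T\ge1$~GeV this is below $0.6\,\sigma_0$, which is at most about $5\times10^{-8}\GeV^{-2}$.

At lower temperatures the formation of $S$ is the slower step. It proceeds through weak processes such as $H^\pm H^0\to Sf\bar f'$, with an energy release $Q$ of a few GeV at most. Power counting gives $\kappa^2G_F^2Q^5/(m^3B^2)\lesssim10^{-7}\GeV^{-2}$, multiplied by a three-body phase-space factor of order $10^{-3}$. This is far below the bound of Eq.~\eqref{eq:sbar}.

\end{document}
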